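\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{introthm}{Theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\fm{{\mathfrak m}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\title[Toric ambient spaces]{Toric ambient spaces: \\
dimension bounds and group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14E25, 14C20, 14L30, 14M25}

\begin{document}

\begin{abstract}
We prove effective versions of Hausen's theorems on embeddings into
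smooth toric varieties and prevarieties. The dimension of our ambient
space is quadratic in the number of line bundles needed to exhibit
divisoriality. This growth is optimal, already for smooth complete
complex threefolds and even if singular ambient spaces are admitted. In
particular, no bound of Whitney type exists. Moreover, we show that
W\l odarczyk's embedding theorem for normal varieties holds
equivariantly for every linear algebraic group.
\end{abstract}

\maketitle

\section*{Introduction}

W\l odarczyk~\cite{Wl} discovered that every normal variety is a closed
subvariety of a toric prevariety, and that a separated ambient space can
be found precisely when the variety has the $A_2$-property. Here the
{\it $A_k$-property} means that any $k$ points share an affine
neighbourhood. Hausen~\cite{Ha1} then determined the closed
subvarieties of {\it smooth} toric ambient spaces. Extending a notion of
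Borelli~\cite{Bo}, he calls a variety $X$ {\it $k$-divisorial} if any
$k$ points lie in an affine set of the form $X_f=\{f\ne0\}$, where $f$
is a global section of a line bundle. His main results say that $X$ is
$1$-divisorial if and only if it embeds into a smooth toric prevariety
of affine intersection, and that, for $k\ge2$, it is $k$-divisorial if
and only if it embeds into a smooth $k$-divisorial toric variety. For
normal $X$, these embeddings can be made equivariant under a connected
linear algebraic group.

This article treats two questions left open by these results. How large
does the ambient space have to be? And is divisoriality needed for
equivariant embeddings?

By generic projection, a smooth projective variety of dimension $n$
embeds into $\PP^{2n+1}$, in analogy with Whitney's theorem. The toric
embeddings of~\cite{Wl}, \cite{Ha1} and of Brenner and
Schr\"oer~\cite{BS} depend on choices of generators, and I know of no
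earlier bound for their dimension. Recently, Banks, Coskun and
Tucker~\cite{BCT} constructed singular curves which require projective
toric ambient spaces of large dimension; their obstruction is a tangent
cone, so it does not occur for smooth varieties.

The following invariant turns out to govern the problem. Let $q_k(X)$ be
the least number of line bundles $L_1,\dots,L_q$ on $X$ such that any
$k$ points lie in an affine set $X_f$, where $f$ is a section of a
positive power of some $L_i$. Thus $q_1(X)$ is the least size of an
ample family. The number $q_k(X)$ is finite if and only if $X$ is
$k$-divisorial, and it is one if and only if $X$ is quasiprojective.
Section~\ref{upper} gives the following effective form
of~\cite[Theorems~3.2 and~5.3]{Ha1}.

\begin{introthm}\label{thmA}
Let $X$ be a $k$-divisorial variety of dimension $n\ge1$ whose tangent
spaces have dimension at most $\tau$. Put $q:=q_k(X)$ and
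$d:=\max(2n+1,n+\tau)$. Then $X$ admits a closed embedding into a smooth
$k$-divisorial toric prevariety $Z$ of affine intersection, separated if
$k\ge2$, with
$$ \dim Z\;\le\; q(q-1)+dq+8(n+1)^3\,q\log q. $$
\end{introthm}

For smooth quasiprojective $X$ the bound is the classical $2n+1$. One
might hope that, for smooth $X$, the dependence on $q$ could be removed
altogether. Our main result is that not even the quadratic growth can be
avoided, whatever singularities one allows in the ambient space (see
Section~\ref{lower}).

\begin{introthm}\label{thmB}
Over the complex numbers, the following holds.
\begin{enumerate}
\item For every $q$ there is a smooth complete threefold $X$ with
$q_1(X)\le q$ which admits no closed embedding into a toric prevariety
of affine intersection of dimension less than $q(q-1)$.
\item For every $k\ge2$ there is a constant $c_k>0$ such that, for every
$q$, some smooth complete threefold $X$ with $q_k(X)\le q$ admits no
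closed embedding into a toric $A_k$-variety of dimension less than
$c_kq^2$.
\item For all $k$ and $N$ there is a smooth complete $k$-divisorial
threefold which admits no closed embedding into any toric variety of
dimension at most $N$.
\end{enumerate}
\end{introthm}

Every toric variety has the $A_2$-property, so for $k=2$ the second
assertion concerns all toric varieties. Taking products with projective
spaces gives examples in each dimension $n\ge3$, whereas smooth curves
and surfaces are quasiprojective. Hence, for smooth complex varieties of
fixed dimension $n\ge3$, the ambient dimension needed in the worst case
is $(1+o(1))q^2$ for $k=1$, and is of exact order $q^2$ for each
$k\ge2$. We do not determine the leading constant for $k\ge2$. The third
assertion should be compared with Kleiman's theorem~\cite{Kl}: a smooth
complete threefold which is $k$-divisorial for {\it all} $k$ is
projective, and hence lies in $\PP^7$.

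We come to the second question. Outside the divisorial case, equivariant
embeddings into toric prevarieties were obtained in~\cite{Ha2} for
normal $\CC^*$-varieties. The moving lemma used there fails for tori of
higher dimension, see~\cite[Remark~3.3]{Ha2}. In
Section~\ref{equivariant} we treat all groups, and separated ambient
spaces as well.

\begin{introthm}\label{thmC}
Let a linear algebraic group $G$ act regularly on a normal variety $X$.
\begin{enumerate}
\item There is a $G$-equivariant closed embedding of $X$ into a toric
prevariety $Z$ with a regular $G$-action.
\item One can choose $Z$ separated if and only if $X$ has the
$A_2$-property.
\end{enumerate}
\end{introthm}

In the first assertion one cannot require $Z$ to be simplicial or of
affine intersection, by examples of Hausen and Schr\"oer~\cite{HS}.

The article has four sections. Section~\ref{upper} contains the upper
bound. In Section~\ref{threefolds} we construct threefolds on which the
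divisors avoiding certain points are confined to prescribed narrow
cones. Section~\ref{lower} derives the lower bounds from this
construction. Section~\ref{equivariant} deals with group actions and can
be read independently.

\section{Embeddings of bounded dimension}\label{upper}

In this section we prove Theorem~\ref{thmA}. As in~\cite{Co}
and~\cite{Ha1}, the ambient space is the quotient of an open subset of
an affine space by a free torus action. The task is to get by with few
coordinates.

We work over an algebraically closed field $\KK$. Varieties are reduced
and separated. They may be reducible, but normal ones are taken to be
irreducible. A prevariety is of {\it affine intersection} if its
diagonal morphism is affine. Toric prevarieties are normal and are
covered by invariant affine open sets, see~\cite{AH}. We often use that
the complement of an affine open subset of a normal variety has pure
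codimension one.

For a line bundle $L$ on $X$, let $W(L)$ be the union of all affine sets
$X_f$, where $f$ is a section of a positive power of $L$. The first
lemma is a variant of generic projection.

\begin{lemma}\label{projection}
Let $X$, $n$ and $d$ be as in Theorem~\ref{thmA}, and suppose that
$W:=W(L)$ is nonempty. Then $W$ is quasiprojective, and some positive
power of $L$ has global sections $s_0,\dots,s_d$ such that
\begin{enumerate}
\item the sets $X_{s_0},\dots,X_{s_n}$ are affine and their union is $W$,
\item for $j\le n$, the functions $s_0/s_j,\dots,s_d/s_j$ generate
$\cO(X_{s_j})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $W$ by finitely many affine sets $X_f$, with all $f$ in the same
power of $L$, and choose generators $h$ of each $\cO(X_f)$. For large
$m$, the $hf^m$ extend to $X$. The sections $f^{m+1}$ and $(hf^m)f$
vanish outside $W$ and define a locally closed embedding of $W$ into a
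projective space. Let $\overline W$ be the closure. Let $V$ be the space
of forms of some large degree, and $V'\subset V$ the subspace of forms
vanishing on $\overline W\setminus W$. Then $V'$, and hence $V$,
restricts surjectively to each subscheme of length two of $W$.

Choose general $s_0,\dots,s_n\in V'$ and $s_{n+1},\dots,s_d\in V$. The
former have no common zero on $W$. The latter have none on $\overline W$,
because $d-n\ge n+1$. We obtain a finite morphism
$\psi\colon\overline W\to\PP^d$ with $W=\psi^{-1}(\Omega)$, where
$\Omega$ is the union of the first $n+1$ standard charts.

The subschemes of length two of $W$ are parametrized by families of
dimension at most $\max(2n,n+\tau-1)<d$. The matrices of size
$2\times(d+1)$ and rank at most one have codimension $d$. So, by
generality, $\psi$ separates points and tangent vectors of $W$. Being
finite, $W\to\Omega$ is a closed embedding. Viewed as sections on $X$,
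the $s_j$ vanish outside $W$, and the assertions follow.
\end{proof}

For smooth varieties, this leads to a description of $q_k(X)$ without
line bundles.

\begin{lemma}\label{qpcover}
If $X$ is smooth, then $q_k(X)$ is the least number of quasiprojective
open subsets such that any $k$ points of $X$ lie in one of them.
\end{lemma}

\begin{proof}
One inequality holds because the sets $W(L_i)$ are quasiprojective.
Conversely, let $W\subset X$ be open and quasiprojective. Since $W^k$ is
noetherian, there are finitely many linearly equivalent effective
divisors $\Delta+\dv(h_a)$ on $W$, with affine complements $V_a$, such
that any $k$ points of $W$ lie in some $V_a$. Extend $\Delta$ to $X$ by
giving large coefficients to the prime divisors outside $W$. Then
$\Delta+\dv(h_a)$ is effective on $X$ with support $X\setminus V_a$.
So the single line bundle $\cO(\Delta)$ serves all $k$-tuples in $W$.
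\end{proof}

The degrees of the remaining coordinates come from the next lemma. Its
proof uses the standard random construction of superimposed codes, a
notion due to Kautz and Singleton~\cite{KS}.

\begin{lemma}\label{code}
Let $n\ge1$ and $r\ge0$. There is a list of at most
$r+8(n+1)^3\log(r+1)$ vectors which, after deletion of any $n$ or fewer
entries, still generates $\ZZ^r$ as a monoid.
\end{lemma}

\begin{proof}
We may assume $r\ge1$. Put $t:=\lceil3(n+1)^2\log(r+1)\rceil$ and choose
$t$ vectors in $\{0,1\}^r$ at random, each coordinate being $1$ with
probability $1/(n+1)$, independently. Consider a set $J$ of at most $n$
indices and an index $j\notin J$. A random vector is $1$ at $j$ and $0$
on $J$ with probability at least $1/(3n+3)$. So none of our $t$ vectors
does this with probability at most $(r+1)^{-n-1}$. There are at most
$r^{n+1}$ pairs $(j,J)$. Hence we can fix the $t$ vectors such that
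every pair has a suitable vector $v_{j,J}$ among them.

The list consists of the unit vectors $e_1,\dots,e_r$ and of $n+1$
copies of both $v$ and $-v$, for each chosen vector $v$. Its length
$r+2(n+1)t$ satisfies the bound. Delete at most $n$ entries, and let $J$
index the deleted unit vectors. All vectors $\pm v$ survive. For
$j\notin J$ we obtain $-e_j$ by adding surviving unit vectors to
$-v_{j,J}$. For $j\in J$ we then obtain $\pm e_j$ from
$\pm v_{j,J\setminus\{j\}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Choose $L_1,\dots,L_q$ as in the definition of $q_k(X)$ and put
$W_i:=W(L_i)$. Any $k$ points of $X$ lie in a common $W_i$. After passing
to powers, each $L_i$ has sections $s_{i0},\dots,s_{id}$ as in
Lemma~\ref{projection}. For $w\in\ZZ^q$ write
$L^w:=\bigotimes L_i^{w_i}$, and assign the degree $w$ to its sections.

Let $\lambda_{i1},\dots,\lambda_{im}$ be a list as in Lemma~\ref{code}
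for the lattice $\bigoplus_{j\ne i}\ZZ e_j$. For large $\mu$, the global
sections of $L^{\mu e_i+\lambda_{il}}$ generate this bundle over $W_i$,
because sections over $X_{s_{ij}}$ extend to $X$ after multiplication by
a power of $s_{ij}$. Choose successively sections $g_{i1},\dots,g_{im}$
of these bundles, such that none of them vanishes on a component of
$W_i$ or on a component of an intersection, within $W_i$, of zero sets
of preceding ones. Then at most $n$ of them vanish at any point of
$W_i$.

Enumerate all the $s_{ij}$ and $g_{il}$ as $t_1,\dots,t_N$, where
$N=q(d+1+m)$. Grade $\KK[z]=\KK[z_1,\dots,z_N]$ by
$\deg z_\nu:=\deg t_\nu$. This defines an action of $H:=(\KK^*)^q$ on
$\KK^N$. For $x\in X$, let $I(x):=\{\nu;\;t_\nu(x)\ne0\}$. By
construction, we have:
\begin{itemize}
\item[($*$)] If $x\in W_i$, then $e_i$ occurs among the $\deg z_\nu$,
$\nu\in I(x)$, and these degrees together with $-e_i$ generate $\ZZ^q$
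as a monoid.
\end{itemize}

Let $U_x\subset\KK^N$ be defined by $z_\nu\ne0$ for all $\nu\in I(x)$.
By ($*$), the degrees of these coordinates generate the group $\ZZ^q$.
So $H$ acts freely on $U_x$, and $Z_x:=U_x/H$ is the product of a torus
and an affine space. As in~\cite[Lemma~1.6]{Ha1}, the finitely many
$Z_x$ glue along the affine sets $(U_x\cap U_y)/H$ to a smooth toric
prevariety $Z$ of affine intersection. Its dimension is
$$ N-q\;=\;q(d+m)\;\le\;q\bigl(d+q-1+8(n+1)^3\log q\bigr). $$
Local trivializations of the $L_i$ turn $(t_1,\dots,t_N)$ into maps to
$\bigcup U_x$ which are unique up to the action of $H$. Thus we have a
morphism $\varphi\colon X\to Z$.

Let $x\in W_i$. Applying ($*$) to the vector
$-\sum_{\nu\in I(x)}\deg z_\nu$, we find a monomial $p$ of degree
$le_i$, with $l>0$, which involves exactly the variables indexed by
$I(x)$. Hence $Z_x$ is the standard chart defined by $p$ in the
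quasiprojective variety
$$ \Proj\bigoplus_{a\ge0}\KK[z]_{ae_i}. $$
These identifications respect intersections. So the union of the $Z_x$,
$x\in W_i$, is quasiprojective. Any $k$ points of $Z$ lie in one of
these $q$ unions. Therefore $Z$ has the $A_k$-property, and in
particular it is separated for $k\ge2$. Being smooth and of affine
intersection, $Z$ is $k$-divisorial.

Finally, keep $x$ and $p$, and pick $s=s_{ij}$ with $j\le n$ and
$s(x)\ne0$. The corresponding variable divides $p$. Therefore
$\varphi^{-1}(Z_x)=X_{p(t)}$ is the principal open subset of the affine
variety $X_s$ defined by $p(t)/s^l$. Its algebra of functions is
generated by $s_{i0}/s,\dots,s_{id}/s$ and $s^l/p(t)$. All of these are
pullbacks of regular functions on $Z_x$. So $\varphi$ is a closed
embedding.
\end{proof}

\section{Threefolds with prescribed base points}\label{threefolds}

Here we construct the threefolds of Theorem~\ref{thmB}. In this section
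and the next one, the ground field is $\CC$. We write
$[q]:=\{1,\dots,q\}$, and $|w|:=\sum|w_j|$ for $w\in\RR^q$. A family of
sets is {\it $k$-wise intersecting} if any $k$ members, not necessarily
distinct, have a common element.

\begin{proposition}\label{realize}
Let $\cS$ be a $k$-wise intersecting family of subsets of $[q]$, and let
$\eps>0$. There exist a smooth complete threefold $X$ with
$q_k(X)\le q$, a homomorphism $\delta\colon\Cl(X)\to\ZZ^q$ and points
$x_S\in X$, $S\in\cS$, with the following properties:
\begin{enumerate}
\item If $D$ is a prime divisor with $x_S\notin D$, then $w:=\delta(D)$
satisfies
$$ w_j\ge-\eps|w|\ \text{ for all } j,\qquad
   |w_j|\le\eps|w|\ \text{ for } j\notin S. $$
\item The complement of any affine neighbourhood of $x_S$ contains a
prime divisor $D$ with $\delta(D)\ne0$.
\end{enumerate}
\end{proposition}

Following the principle of Hironaka's non-projective threefolds, we glue
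local projective modifications of a projective variety. In our case they
are small resolutions, and we begin with the local model.

Let $m\ge1$, let $f_0,\dots,f_m$ be pairwise non-proportional linear
forms in $z=(z_1,z_2)$, and put
$$ Q:=\{uv=f_0\cdots f_m\}\subset\CC^4,\qquad P_l:=\{u=f_l=0\},\qquad
   P(c):=\sum_{l=1}^m c_lP_l $$
for $c\in\ZZ^m$. The origin is the only singular point of $Q$, and
$\dv(u)=P_0+\dots+P_m$. We recall the standard small resolution
$\widetilde Q\to Q$, compare~\cite{Ka}. It is the closure of the graph
of the rational map to $(\PP^1)^m$ with components $u_1,\dots,u_m$,
where
$$ u_j:=\frac{u}{f_0\cdots f_{j-1}},\qquad
   v_j:=\frac{v}{f_{j+1}\cdots f_m}\qquad(0\le j\le m). $$
It is covered by the smooth charts $Q_j=\{u_jv_j=f_j\}\subset\CC^4$. The
fibre over the origin is a chain of curves $C_1,\dots,C_m$, where $u_j$
maps $C_j$ isomorphically onto $\PP^1$ and is constant on the other
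curves. Let $x_0\in C_1$ be the origin of $Q_0$. We denote divisors on
$Q$ and their strict transforms by the same symbols.

\begin{lemma}\label{local}
Let $c\in\ZZ^m$.
\begin{enumerate}
\item We have $P(c)\cdot C_1=c_1$. If $0<c_1<\dots<c_m$, then $P(c)$ is
ample on $\widetilde Q$.
\item If $c_l<0$ for some $l$, then every global section of $\cO(P(c))$
on $\widetilde Q$ vanishes at $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\widetilde Q$, the functions $u$ and $f_0\cdots f_{j-1}$ generate
the ideal of $P_0+\dots+P_{j-1}$. Hence
$u_j^*\cO(1)\cong\cO(P_j+\dots+P_m)$. So $\cO(P(c))$ is the pullback of
$\cO(c_1,c_2-c_1,\dots,c_m-c_{m-1})$, which gives (1).

The divisors $P_1,\dots,P_m$ do not meet $Q_0$. Thus a section of
$\cO(P(c))$ is a rational function $h$ which is regular on $Q_0$, and we
must show $h(x_0)=0$. The $\CC^*$-action with weights $1,-1,0$ on
$u,v,z$ preserves $P(c)$ and fixes $x_0$. So it suffices to treat
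invariant $h$. Then $h\in\CC[z]$. As $c_l<0$, the function $h$ vanishes
along $P_l$. Hence it is divisible by $f_l$, and $h(x_0)=0$.
\end{proof}

The local class groups at different singular points will be tied
together by the following special case of a theorem of Brevik and
Nollet.

\begin{theorem}[{\cite[Theorem~1.1]{BN}}]\label{lefschetz}
Let $B\subset\PP^4$ be a closed subscheme of dimension two which is
generically reduced along its two-dimensional components
$D_1,\dots,D_q$. Then a general hypersurface $Y\supset B$ of
sufficiently large degree is normal, and $\Cl(Y)$ is freely generated by
the hyperplane class and $D_1,\dots,D_q$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{realize}]
We may assume that $1/\eps$ is an integer. For $S\in\cS$, consider the
linear forms
$$ \sum_{i\in S}w_i+\frac{w_j}{\eps}\quad(j\in[q]),\qquad\quad
   \sum_{i\in S}w_i-\frac{w_j}{\eps}\quad(j\notin S). $$
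They are positive at each $e_i$, $i\in S$. Enumerate them and multiply
them by rapidly growing positive integers. This gives a linear map
$c_S=(c_{S,1},\dots,c_{S,m})\colon\ZZ^q\to\ZZ^m$, with $m$ depending on
$S$, such that
\begin{equation}\label{increasing}
0<c_{S,1}(e_i)<\dots<c_{S,m}(e_i)\qquad\text{for all } i\in S.
\end{equation}
A vector $w$ with all $c_{S,l}(w)\ge0$ satisfies the inequalities
required in the proposition. We put $c_{S,0}:=0$.

\smallskip
{\it Step 1: an affine model.} Choose distinct points $p_S\in\CC^2$.
Choose pairwise distinct lines with equations $f_{S,l}$, where
$S\in\cS$ and $0\le l\le m$, and $h_1,\dots,h_q$, such that $f_{S,l}$
vanishes at $p_S$ and at no other $p_{S'}$. Let $Y'\subset\CC^4$ be the
normal hypersurface with equation
$$ F:=uv-\prod_{S,l}f_{S,l}. $$
Put $y_S:=(0,0,p_S)$ and $P_{S,l}:=\{u=f_{S,l}=0\}$. Absorbing a unit
into $v$ identifies the completion of $Y'$ at $y_S$ with that of a model
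$Q$ at the origin, and $P_{S,l}$ with $P_l$.

Choose integers $a,b$ with $0<a-c_{S,l}(e_i)<b$ for all $S,l,i$. The
polynomials
$$ g_i:=u^b-h_i\prod_{S,l}f_{S,l}^{\,a-c_{S,l}(e_i)} $$
are irreducible by Eisenstein's criterion. They define distinct prime
divisors on $Y'_u\cong\CC^*\times\CC^2$; let $D_i$ be their closures.
Both $u$ and $f_{S,l}$ vanish to order one along $P_{S,l}$. So on $Y'$
we have
\begin{equation}\label{classes}
\dv(g_i/u^a)\;=\;D_i-\sum_{S,l}c_{S,l}(e_i)P_{S,l}.
\end{equation}

\smallskip
{\it Step 2: reducing the class group.} Regard the $D_i$ as closed
surfaces in $\PP^4$, and let $I$ be the ideal sheaf of their union. For
large $N$, define $B\subset\PP^4$ by intersecting $I$ with the ideals
$(F)+\fm_{y_S}^N$ of zero-dimensional schemes supported at the $y_S$.
Take $Y\supset B$ as in Theorem~\ref{lefschetz}. We claim that the
completions of $Y$ and $Y'$ at $y_S$ are isomorphic in a way which
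preserves each $D_i$.

We work in the completed local ring $\CC[[y]]$ of $\PP^4$ at $y_S$, with
maximal ideal $\fm$. The ideal of $B$ contains $F$, and
$F\in\fm^2\setminus\fm^3$. So the general hypersurface $Y$ has a local
equation $F+h$ with $h\in I\cap\fm^N$. The ideal $J$ generated by the
partial derivatives $F_\alpha$ is $\fm$-primary. By the Artin--Rees
lemma, $h\in\fm IJ^2$ if $N$ was chosen large enough. Write
$h=\sum h_{\alpha\beta}F_\alpha F_\beta$ with
$h_{\alpha\beta}\in\fm I$.

We now use Tougeron's argument~\cite{To}. For
$\xi_\alpha=\sum_\beta\zeta_{\alpha\beta}F_\beta$, Taylor's formula gives
$$ F(y+\xi)-F(y)=\sum_{\alpha,\beta}
 \bigl(\zeta_{\alpha\beta}+G_{\alpha\beta}(y,\zeta)\bigr)F_\alpha F_\beta,
$$
where the $G_{\alpha\beta}$ have order at least two in $\zeta$. By
iteration, the system
$\zeta_{\alpha\beta}+G_{\alpha\beta}=h_{\alpha\beta}$ has a solution in
$\fm I$. The automorphism $y\mapsto y+\xi$ then sends $F$ to $F+h$ and is
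the identity modulo $I$. This proves the claim.

In view of~\eqref{classes}, we have obtained an isomorphism
$\widehat\cO_{Y,y_S}\cong\widehat\cO_{Q,0}$ which takes the class of
$D_i$ to that of $P(c_S(e_i))$, for every $i\in[q]$. In particular,
$y_S$ is an isolated singularity of $Y$.

\smallskip
{\it Step 3: resolution.} By Hironaka's theorem there is a projective
birational morphism $Y_1\to Y$ which is an isomorphism near the $y_S$,
such that these are the only singular points of $Y_1$.

Fix $S$ and some $i\in S$. By~\eqref{increasing} and Lemma~\ref{local},
the small resolution $\widetilde Q$ is the blow-up of the fractional
ideal $\cO_Q(lP(c_S(e_i)))$ for large $l$. Over a small neighbourhood of
$y_S$, blow up $\cO(lD_i)$. This changes nothing outside $y_S$. Blowing
up commutes with flat base change, so over the completed local ring we
obtain
$$ \widehat Q:=\widetilde Q\times_Q\Spec\widehat\cO_{Q,0}. $$
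Hence this blow-up is a small resolution of $y_S$. Gluing these
resolutions into $Y_1$ gives a proper birational morphism $X\to Y_1$,
where $X$ is a smooth complete threefold. Let $x_S\in X$ be the point
over $y_S$ corresponding to $x_0$. For a divisor $D$ on $X$, let
$\delta(D)\in\ZZ^q$ consist of the coefficients of $D_1,\dots,D_q$ in
the class of its pushforward to $Y$. Then, for each $S$,
\begin{equation}\label{pullback}
\cO_X(D)|_{\widehat Q}\;\cong\;
\cO\bigl(P(c_S(\delta(D)))\bigr)|_{\widehat Q}.
\end{equation}
Indeed, by Step~2 this holds outside the closed fibre, which has
codimension two in the regular scheme $\widehat Q$.

\smallskip
{\it Step 4: verification.} Let $D$ be a prime divisor with
$x_S\notin D$. Then the bundle~\eqref{pullback} has a section which does
not vanish at $x_0$. By flat base change and Lemma~\ref{local}, all
$c_{S,l}(\delta(D))$ are nonnegative. This gives the first property.

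An affine neighbourhood of $x_S$ cannot contain the complete curve $C_1$
through $x_S$. So some prime divisor $D$ in its complement meets $C_1$
without containing it. Then $c_{S,1}(\delta(D))=D\cdot C_1>0$, which
gives the second property.

Finally, let $W_i\subset X$ be the inverse image of
$Y_1\setminus\{y_S;\;i\notin S\}$. By~\eqref{increasing}
and~\eqref{pullback}, the strict transform of $D_i$ is ample on all
fibres of $W_i$ over this set. Thus it is relatively ample, and $W_i$ is
quasiprojective. Since $\cS$ is $k$-wise intersecting, any $k$ points of
$X$ lie in a common $W_i$. Lemma~\ref{qpcover} yields $q_k(X)\le q$.
\end{proof}

\section{Lower bounds}\label{lower}

We now prove Theorem~\ref{thmB}. The idea is to exhibit many independent
characters of the big torus of an ambient space. For this, the family
$\cS$ has to be able to avoid any small set of indices.

\begin{definition}
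Let $p\ge1$. A $k$-wise intersecting family $\cS$ of subsets of $[q]$ is
{\it $p$-flexible} if for every $i\in[q]$ and every
$P\subset[q]\setminus\{i\}$ with fewer than $p$ elements, there are
$S_0,\dots,S_k\in\cS$, all disjoint from $P$, such that
$$ i\notin S_0,\qquad S_1\cap\dots\cap S_k=\{i\}. $$
\end{definition}

\begin{lemma}\label{families}
For $k=1$ and $q\ge2$ there is a $(q-1)$-flexible family. For every
$k\ge2$ there is a $\gamma>0$ such that
$\lfloor\gamma q\rfloor$-flexible families exist for all large $q$.
\end{lemma}

\begin{proof}
For $k=1$, take the one-element subsets. Let $k\ge2$ and
$\theta:=k^{-k}$. Choose $\gamma>0$ so small that $k\gamma<\theta/2$ and
$k\gamma\log(3/\gamma)<\theta/8$, and put $p:=\lfloor\gamma q\rfloor$.
For each pair $\alpha=(i,P)$ with $i\notin P$ and $|P|\le p$, choose a
map $\kappa_\alpha\colon[q]\to[k]$, uniformly and independently at
random. For $a\in[k]$, set
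$$ T_{\alpha,a}:=\{j;\;\kappa_\alpha(j)\ne a\},\qquad
   S_{\alpha,a}:=(T_{\alpha,a}\setminus P)\cup\{i\}. $$
The sets $S_{\alpha,1},\dots,S_{\alpha,k}$ avoid $P$ and have
intersection $\{i\}$. If $|P|<p$, then a suitable $S_0$ is provided by
any pair of the form $(i',P\cup\{i\})$. It remains to make the family of
all $S_{\alpha,a}$ $k$-wise intersecting.

Consider $k$ indices $(\alpha,a)$ which do not form a full set
$(\alpha,1),\dots,(\alpha,k)$. Each $j\in[q]$ lies in all the
corresponding $T_{\alpha,a}$ with probability at least $\theta$, and
these events are independent. By Chernoff's inequality, the intersection
of the $T_{\alpha,a}$ has at most $\theta q/2$ elements with probability
at most $\exp(-\theta q/8)$. The number of choices for the $k$ indices
is at most $(kq)^k(3/\gamma)^{k\gamma q}$. So, for large $q$, we can fix
the $\kappa_\alpha$ such that all these intersections have more than
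$\theta q/2>kp$ elements. The corresponding $S_{\alpha,a}$ then have a
common element.
\end{proof}

\begin{theorem}\label{bound}
Let $\cS$ be a $p$-flexible $k$-wise intersecting family of subsets of
$[q]$. Let $X$ be as in Proposition~\ref{realize}, with $\eps$
sufficiently small in terms of $p$ and $q$. Suppose that $X$ is a closed
subvariety of a toric prevariety $Z$ of affine intersection. Then:
\begin{enumerate}
\item $\dim Z\ge p$.
\item If $Z$ has the $A_k$-property, then $\dim Z\ge pq$.
\end{enumerate}
\end{theorem}

We prepare the proof. Replacing $Z$ by the smallest orbit closure
containing $X$, we may assume that $X$ meets the big torus $\TT$ of $Z$.
Let $M$ be the real vector space of divisors on $X$ spanned by the
$\dv(\chi|_X)$, where $\chi$ runs through the characters of $\TT$. Then
$$ \dim M\le\dim Z,\qquad \delta(M)=0. $$
Let $Z_S$ be the smallest invariant open neighbourhood of $x_S$ in $Z$.
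It is affine, and so is $X_S:=X\cap Z_S$. We shall use that the
invariant affine open subsets of an affine toric variety correspond to
the faces of its cone, and that each of them is the non-vanishing locus
of a regular character, see~\cite{Fu}.

\begin{lemma}\label{divisors}
Suppose that $Z$ has the $A_k$-property, and let
$S_0,\dots,S_k\in\cS$. Then there are effective divisors
$E_0,\dots,E_k$ on $X$ whose differences lie in $M$, such that
$$ \Supp(E_0)=X\setminus(X_{S_0}\cap X_{S_1}),\qquad
   \Supp(E_a)=X\setminus X_{S_a}\quad(1\le a\le k). $$
\end{lemma}

\begin{proof}
We first construct $E_1,\dots,E_k$. For $k=1$ there is nothing to do, so
let $k\ge2$. Then $Z$ is separated. Choose an affine open $V\subset Z$
containing $x_{S_1},\dots,x_{S_k}$, and an effective divisor with
support $Z\setminus V$. All translates of this divisor under $\TT$ are
linearly equivalent to one invariant divisor $\Delta$. Hence $\Delta$ is
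Cartier and ample on $Z':=\TT\cdot V$.

For a suitable $l>0$ and each $a\ge1$, the bundle $\cO_{Z'}(l\Delta)$
has a section vanishing on $Z'\setminus Z_{S_a}$ but not at $x_{S_a}$.
The space of sections vanishing on $Z'\setminus Z_{S_a}$ is
$\TT$-invariant, so we may take this section to be a character $\chi_a$.
By minimality of $Z_{S_a}$, the effective Cartier divisor
$l\Delta+\dv(\chi_a)$ on $Z'$ has support $Z'\setminus Z_{S_a}$.
Restrict the first of these divisors to $X\cap Z'$, and extend it to a
divisor $E_1$ on $X$ with large coefficients along the prime divisors
outside $Z'$. Then the divisors $E_a:=E_1+\dv(\chi_a\chi_1^{-1}|_X)$ are
as required.

Now let $k$ be arbitrary. Since $Z_{S_0}\cap Z_{S_1}$ is affine, it is
the non-vanishing locus in $Z_{S_1}$ of a character
$\chi\in\cO(Z_{S_1})$. Multiply $E_1,\dots,E_k$ by a large integer and
put $E_0:=E_1+\dv(\chi|_X)$.
\end{proof}

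\begin{proof}[Proof of Theorem~\ref{bound}]
Put $s:=pq$ and $\eps:=\eta^2$, where $\eta>0$ satisfies
\begin{equation}\label{eta}
\eta\le\frac1{4q},\qquad 4\eta\,s!\,2^s<(4q)^{-s}.
\end{equation}

We prove the first assertion. By flexibility, any set of at most $p$
indices is avoided by a member of $\cS$. For $t=1,\dots,p+1$, choose
successively
\begin{itemize}
\item a set $S_t\in\cS$ avoiding $j_1,\dots,j_{t-1}$,
\item a prime divisor $D_t\subset X\setminus X_{S_t}$ with
$\delta(D_t)\ne0$,
\item an index $j_t$ at which $\delta(D_t)$ has a coordinate of maximal
absolute value.
\end{itemize}
As $\eps<1/q$, Proposition~\ref{realize} gives $x_{S_{t'}}\in D_t$ for
$t'>t$. So the generic point of $D_t$ lies in all $Z_{S_{t'}}$ with
$t'>t$, but not in $Z_{S_t}$. Hence the $p+1$ invariant affine sets
$Z_{S_t}\cap\dots\cap Z_{S_{p+1}}$ increase strictly with $t$. They
correspond to a chain of faces of a cone, and thus $\dim Z\ge p$.

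We turn to the second assertion. Let $\pi_i\colon\RR^q\to\RR^q$ replace
the $i$-th coordinate by zero. Say that a prime divisor $D$ on $X$ has
{\it type $i$} if
$$ |\pi_i\delta(D)|<\eta\,|\delta(D)|. $$
Since $\eta<1/2$, a prime divisor has at most one type. Define a linear
map $\Phi$ from real divisors to $q\times q$ matrices as follows. If $D$
has type $i$, then $\Phi(D)$ has $\pi_i\delta(D)$ as its $i$-th row, and
its other rows are zero. If $D$ has no type, then $\Phi(D)=0$.

\smallskip
{\it Claim. Let $i\in[q]$ and $P\subset[q]\setminus\{i\}$ with $|P|<p$.
Then there are $A\in\Phi(M)$ and $j\notin P\cup\{i\}$ such that
$A_{ij}\ge1/(4q)$, all entries of $A$ have absolute value at most $2$,
and $|A_{hl}|\le4\eta$ whenever $h\ne i$ or $l\in P$.}
\smallskip

Take $S_0,\dots,S_k$ as in the definition of flexibility, and
$E_0,\dots,E_k$ as in Lemma~\ref{divisors}. Let $R_a=\sum n_{a,D}D$
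arise from $E_a$ by omitting the components of type $i$. Put
$$ r_a:=\pi_i\delta(R_a),\qquad
   \nu_a:=\sum_D n_{a,D}\,|\pi_i\delta(D)|. $$
Some component $D$ of $X\setminus X_{S_0}$ has $\delta(D)\ne0$. Since
$i\notin S_0$, it satisfies $|\pi_i\delta(D)|\ge(1-\eps)|\delta(D)|$. So
it is not of type $i$, and $\nu_0>0$. Rescale all the divisors by a
common positive real factor such that the largest of
$\nu_0,\dots,\nu_k$ is $1$, and fix $a$ with $\nu_a=1$.

Every component $D$ of any $R_b$ satisfies
$\eps|\delta(D)|\le\eta|\pi_i\delta(D)|$. Moreover, it misses one of
$x_{S_0},\dots,x_{S_k}$, and it misses $x_{S_b}$ if $b\ge1$. Summing the
inequalities of Proposition~\ref{realize}, we obtain $|r_b|\le1$ and
\begin{equation}\label{small}
|(r_b)_l|\le\eta\qquad\text{if } l\in P,\text{ or if } b\ge1
\text{ and } l\notin S_b.
\end{equation}
The same proposition gives $w_l\ge|w_l|-2\eps|w|$ for $w=\delta(D)$ and
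all $l$. Therefore
$$ \sum_{l\ne i}(r_a)_l\;\ge\;(1-2q\eta)\,\nu_a\;\ge\;\frac12. $$
Choose $j\ne i$ with $(r_a)_j\ge1/(2q)$. By~\eqref{small}, we have
$j\notin P$. Since $S_1\cap\dots\cap S_k=\{i\}$, there is a $b\ge1$ with
$j\notin S_b$. Set $A:=\Phi(E_b-E_a)$.

As $\delta(E_a)=\delta(E_b)$, the $i$-th row of $A$ is
$$ \pi_i\delta\bigl((E_b-R_b)-(E_a-R_a)\bigr)\;=\;r_a-r_b. $$
So the assertions on this row follow from~\eqref{small}. Let $h\ne i$. A
component $D$ of type $h$ of $E_a$ or $E_b$ belongs to $R_a$ or $R_b$,
respectively. It satisfies $|\pi_i\delta(D)|\ge|\delta(D)|/2$, and hence
$|\pi_h\delta(D)|\le2\eta|\pi_i\delta(D)|$. So the entries of the $h$-th
row are bounded by $2\eta(\nu_a+\nu_b)\le4\eta$. The claim is proved.

For each $i$, apply the claim $p$ times, taking for $P$ the set of
indices $j$ found so far for this $i$. We obtain matrices
$A^{(i,t)}\in\Phi(M)$ and indices $j(i,t)$, where $1\le t\le p$. Order
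the pairs $(i,t)$ lexicographically, and form the $s\times s$ matrix
whose entry in row $(i,t)$ and column $(i',t')$ is
$$ A^{(i,t)}_{i',\,j(i',t')}. $$
Its diagonal entries are at least $1/(4q)$. In absolute value, all its
entries are at most $2$, and those below the diagonal are at most
$4\eta$. By the Leibniz formula and~\eqref{eta}, its determinant is
positive. So the $A^{(i,t)}$ are linearly independent, and
$\dim Z\ge\dim M\ge pq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Apply Theorem~\ref{bound} to the families of Lemma~\ref{families}. The
bound $pq$ gives the first two assertions. The finitely many values of
$q$ not covered by the lemma are handled by taking $X=\PP^3$ and
decreasing $c_k$. The bound $p$ gives the third assertion.
\end{proof}

\section{Equivariant embeddings of normal varieties}\label{equivariant}

In this section $\KK$ is again arbitrary, and we prove
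Theorem~\ref{thmC}. As in Sumihiro's work~\cite{Su}, we cover $X$ by the
$G$-saturations of affine open sets. As in~\cite{Ha3}, groups of line
bundles are replaced by groups of Weil divisors. The ambient space is
then glued from several quotients of a single representation.

\begin{proof}[Proof of Theorem~\ref{thmC}]
The $A_2$-property is necessary in the second assertion, because toric
varieties have it~\cite{Wl}. For the construction, assume first that $G$
is connected. Cover $X$ by nonempty affine open sets $X_1,\dots,X_r$. If
$X$ has the $A_2$-property, arrange that any two points lie in a common
$X_i$. Put $W_i:=G\cdot X_i$.

Choose effective Weil divisors $D_i$ with support $X\setminus X_i$. On a
normal $G$-variety, every line bundle has a $G$-linearizable positive
power, and the sections of a linearized bundle form a rational
$G$-module, see~\cite{Su} and~\cite{Br}. We apply this to the smooth
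locus of $X$. After replacing the $D_i$ by multiples, we obtain a
rational $G$-action on the $\ZZ^r$-graded domain
$$ R:=\bigoplus_{a\in\ZZ^r}
   \Gamma\bigl(X,\cO(a_1D_1+\dots+a_rD_r)\bigr), $$
which preserves degrees and induces the given action on $\KK(X)$. Let
$f_i\in R_{e_i}$ be the canonical section. Then
$(R_{f_i})_0=\cO(X_i)$. For large $m$, the following finitely many
homogeneous elements belong to $R$:
\begin{itemize}
\item the $f_i$,
\item the $hf_i^m$, where $h$ runs through nonzero generators of the
algebra $\cO(X_i)$,
\item the $hf_i^m/f_j$, where $h$ runs through nonzero generators of the
ideal $\Gamma(X_i,\cO(-D_j))$.
\end{itemize}
Each of them generates a finite-dimensional $G$-module. Let $V$ be the
external direct sum of these modules, and let $V_i$ be the summand
generated by the element $z_i$ corresponding to $f_i$. The symmetric
algebra $A$ of $V$ is $\ZZ^r$-graded, and we have an equivariant graded
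homomorphism $\varrho\colon A\to R$. Choose a basis of each summand of
$V$. Let $\TT$ be the resulting diagonal torus, and $H\subset\TT$ the
subtorus given by the grading.

Consider the normal quasiprojective varieties
$$ Z_i:=\bigcup_{0\ne z\in V_i}\Spec(A_z)_0\;\subset\;
   \Proj\bigoplus_{l\ge0}A_{le_i}. $$
Both $G$ and $\TT/H$ act on $Z_i$. The degrees $e_j$, $me_i-e_j$ and
$-e_i$ occur in $A_{z_i}$ and generate $\ZZ^r$ as a monoid. Hence every
fraction of degree zero is a quotient of two elements of $(A_{z_i})_0$.
So all $Z_i$ are toric varieties with big torus $\TT/H$, and they have
the same function field with the same $G$-action.

Glue $Z_i$ and $Z_j$ along the largest open subsets on which the
birational map between them is an isomorphism. In other words, identify
points having the same local ring. These open subsets are invariant
under $G$ and $\TT/H$. The result is a toric prevariety $Z$ with a
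regular $G$-action.

The map $\varrho$ induces a surjection $(A_{z_i})_0\to\cO(X_i)$, and by
translation surjections $(A_{gz_i})_0\to\cO(gX_i)$ for all $g\in G$.
The charts defined by the $gz_i$ cover $Z_i$. Thus the closed subvariety
of $Z_i$ defined by the prime ideal $\ker\varrho$ has the same local
rings in $\KK(X)$ as $W_i$. Both varieties being separated, we obtain an
equivariant closed embedding $\varphi_i\colon W_i\to Z_i$.

We show that $\varphi_i$ and $\varphi_j$ agree as maps to $Z$ near any
$x\in W_i\cap W_j$. Since $G$ is irreducible, a translate of $x$ lies in
$X_i\cap X_j$. So we may assume $x\in X_i\cap X_j$. Then there are
$y,y'\in V$ with
$$ \varrho(y)=hf_i^m/f_j,\qquad \varrho(y')=h'f_j^m/f_i, $$
where $h$ and $h'$ are units at $x$. The algebra
$B:=(A_{z_iz_jyy'})_0$ arises from $(A_{z_i})_0$ by inverting first
$yz_j/z_i^m$ and then $y'z_i/z_j^m$. It arises from $(A_{z_j})_0$ by
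inverting the same elements in the opposite order. Thus $\Spec B$ is
open in both $Z_i$ and $Z_j$. The two inverted elements are mapped to
$h$ and $h'$. So, near $x$, both $\varphi_i$ and $\varphi_j$ are given by
the homomorphism $B\to\cO_{X,x}$ induced by $\varrho$.

We have obtained an equivariant morphism $\varphi\colon X\to Z$. To see
that it is a closed embedding, it suffices to check
$\varphi^{-1}(Z_i)=W_i$. Suppose $\varphi(x)\in Z_i$. As $W_i$ is dense
in $X$ and $\varphi(W_i)$ is closed in $Z_i$, there is an $x'\in W_i$
with $\varphi(x')=\varphi(x)$. Both $\cO_{X,x}$ and $\cO_{X,x'}$ equal
the image of $\cO_{Z,\varphi(x)}$ in $\KK(X)$. Since $X$ is separated,
$x=x'$.

If $X$ has the $A_2$-property, replace $Z$ by the open subset
$$ \bigcup_{x\in X}\ \bigcap_{i\colon x\in W_i}Z_i. $$
It contains $\varphi(X)$ and is invariant under $G$ and $\TT/H$. Any two
of its points lie in a common $Z_i$, so it is separated.

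Finally, let $G$ be arbitrary, and let $\varphi\colon X\to Z$ be the
embedding just constructed for the identity component $G^0$. Let
$Z^\sharp$ be the set of maps $\psi\colon G\to Z$ with
$\psi(g_0g)=g_0\psi(g)$ for $g_0\in G^0$. Evaluation at coset
representatives identifies $Z^\sharp$ with the toric prevariety $Z^t$,
where $t=[G:G^0]$, and $G$ acts regularly on it by right translation.
Sending $x$ to the map $g\mapsto\varphi(gx)$ defines a $G$-equivariant
morphism $X\to Z^\sharp$. It is a composition of closed embeddings
$X\to X^t\to Z^t$, and $Z^t$ is separated if $Z$ is.
\end{proof}

\end{document}
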